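\documentclass{amsart}
\usepackage{amsmath,amssymb}

\def\fq{\mathbb{F}_q}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal A}
\def\cX{\mathcal X}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Bicovering arcs and small complete caps via character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anbar, Bartoli, Platoni and Giulietti used a nodal cubic to construct bicovering arcs in $AG(2,q)$ with at most $(q-1)\frac{m_1+m_2}{m_1m_2}$ points, and hence small complete caps in dimensions divisible by $4$. Here $m_1,m_2$ are coprime divisors of $q-1$, prime to $6$, with $m_1m_2\le \sqrt[4]{q}/3.5$. We give a short proof of their theorem. It uses a function field of genus at most $1$, in which only two places have to be examined. For $m_1,m_2>1$ the same proof works in the larger range $m_1m_2\le \sqrt q/151$, and gives bicovering arcs of size $O(q^{3/4})$ for infinitely many $q$.
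\end{abstract}

\maketitle

\section{Introduction}

A set of points of an affine or projective space over $\fq$ is a {\em cap} if every line meets it at most twice, and it is {\em complete} if it is maximal with this property. A cap in a plane is an {\em arc}. Small complete caps are of interest in Coding Theory, as they give quasi-perfect linear codes of low covering density.

Counting the points on secants shows that a complete cap in dimension $N$ has at least about $\sqrt2\,q^{(N-1)/2}$ points. In projective spaces, probabilistic methods come within a logarithmic factor of this bound; see \cite{KV,BMP,SV}. For $q$ odd, one source of explicit examples is Giulietti's lifting method \cite{G}, which turns a bicovering arc of $AG(2,q)$ into a complete cap of $AG(N,q)$ whenever $4$ divides $N$; see Section \ref{lift}.

Arcs made of cosets in the group of a plane cubic go back to Zirilli \cite{Z}, and their completeness was studied by Sz\H onyi \cite{Sz} and Voloch \cite{V}. Bicovering arcs of this kind were found in elliptic cubics in \cite{AG} and in singular cubics in \cite{cusp,isolated,II,nodal}. This paper is concerned with the main result of \cite{nodal}.

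\begin{theorem}[Theorem 1 in \cite{nodal}]\label{main}
Suppose that $\fq$ has characteristic greater than $3$. Let $m_1,m_2$ be coprime positive integers whose product $m>1$ divides $q-1$, is prime to $6$, and is at most $\sqrt[4]{q}/3.5$. Then
\begin{itemize}
\item[\rm(i)] $AG(2,q)$ contains a bicovering arc with at most $\frac{m_1+m_2}{m}(q-1)$ points;
\item[\rm(ii)] for each positive multiple $N$ of $4$, the space $AG(N,q)$ contains a complete cap with at most $\frac{m_1+m_2}{m}(q-1)q^{(N-2)/2}$ points.
\end{itemize}
\end{theorem}

The proof in \cite{nodal}, which is the only one we are aware of, attaches a plane curve of degree $4m$ to each point off the cubic. It then looks for an absolutely irreducible component of a double cover of this curve and bounds its genus. There are three cases. Between them they require the irreducibility of two quartics, a study of their singular branches, towers of Kummer extensions, generalized Fermat curves and a Weierstrass semigroup.

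None of these steps occurs here. We work in the splitting field of the cubic polynomial cut out by a generic line through the point. This field does not depend on $m$ and has genus at most $1$, and we count secants in it with Weil's general bound for character sums. The hypothesis of that bound is checked at two places: one is read off from the sum and product of the roots, and the other is obtained by permuting the roots. The argument also gives more.

\begin{theorem}\label{strong}
Let $q$ be odd. Let $m_1,m_2>1$ be coprime integers whose product $m$ divides $q-1$, is prime to $6$, and is at most $\sqrt q/151$. Then $AG(2,q)$ contains a bicovering arc with $\frac{m_1+m_2-3}{m}(q-1)$ points.
\end{theorem}

The last step of \cite{nodal} needs $m_1,m_2>1$, and in that case Theorem \ref{main} follows at once from Theorem \ref{strong}. Since the statement of Theorem \ref{main} also allows the factorization $m=1\cdot m$, we cover it in Section \ref{trivial}.

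The arcs in Theorem \ref{strong} are those of \cite{nodal}, and they rest on Sz\H onyi's product construction \cite{Sz}. Describing the secants through a point by an auxiliary curve is the classical method of Segre and Lombardo-Radice. Our function field is that of a component of the quartic in \cite{nodal}. Splitting fields over the slope of a line were used for completeness problems by Bartoli and Micheli \cite{BM}, and expanding a set in characters is a standard device of number theory.

\section{Preliminaries}

From now on $q$ is odd. A {\em character} is a character of $\fq^*$. We write $1$ for the trivial character and $\chi$ for the quadratic one.

\subsection{From bicovering arcs to complete caps}\label{lift}

Let $P,R_1,R_2$ be distinct points of a line of $AG(2,q)$, and let $a,u_1,u_2$ be their values under an affine coordinate of that line. In Segre's terminology, $P$ is {\em external} to the segment $R_1R_2$ if $\chi((a-u_1)(a-u_2))=1$, and {\em internal} otherwise. An arc $\cA$ {\em bicovers} $P$ if $P$ is external to one segment with ends in $\cA$ and internal to another. It is {\em bicovering} if it bicovers all points of $AG(2,q)\setminus\cA$. For convenience we recall the following result with its proof.

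\begin{proposition}[Giulietti \cite{G}]\label{caps}
If $\cA$ is a bicovering arc and $N$ is a positive multiple of $4$, then $AG(N,q)$ contains a complete cap of size $\#\cA\cdot q^{(N-2)/2}$.
\end{proposition}
\begin{proof}
Let $L$ be the extension of $\fq$ of odd degree $(N-2)/2$. In $AG(N,q)=L\times L\times\fq^2$ put $C=\{(\alpha,\alpha^2,R)\mid \alpha\in L,\ R\in\cA\}$. The further points of the line through $(\alpha,\alpha^2,R_1)$ and $(\beta,\beta^2,R_2)$ are
$$
\big(\xi,\ \xi^2+t(1-t)(\alpha-\beta)^2,\ tR_1+(1-t)R_2\big),\qquad \xi=t\alpha+(1-t)\beta,
$$
with $t\in\fq\setminus\{0,1\}$. Such a point lies in $C$ only if $\alpha=\beta$ and $R_1=R_2$, so $C$ is a cap.

Every $P\in AG(2,q)$ can be written as $tR_1+(1-t)R_2$ with $R_1,R_2\in\cA$ and with $\chi(t(1-t))$ prescribed. For $P\notin\cA$ this is the bicovering property. In particular both signs occur for suitable $t$, and for $P\in\cA$ we take $R_1=R_2=P$. Non-squares of $\fq$ remain non-squares in $L$. So, given $(\xi,\eta,P)\notin C$, we can arrange that $\eta-\xi^2=t(1-t)d^2$ with $d\in L$. Solving $\alpha-\beta=d$ and $t\alpha+(1-t)\beta=\xi$ gives a secant of $C$ through $(\xi,\eta,P)$.
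\end{proof}

\subsection{Function fields and character sums}

We use the terminology of \cite{St}. A {\em function field} will always have full constant field $\fq$. The valuation at a place $\gamma$ is $v_\gamma$, and $\deg S$ is the sum of the degrees of the places in a set $S$. Two classical results are needed.

\begin{proposition}[Riemann's inequality, Corollary 3.11.4 in \cite{St}]\label{riemann}
A function field $F=\fq(x,y)$ has genus at most $([F:\fq(x)]-1)([F:\fq(y)]-1)$.
\end{proposition}

\begin{proposition}[Weil's bounds]\label{weil}
Let $F$ be a function field of genus $g$, let $S$ be a finite set of places, and let $U$ be the set of rational places outside $S$.
\begin{itemize}
\item[\rm(i)] $\#U\ge q+1-2g\sqrt q-\deg S$.
\item[\rm(ii)] Let $f_1,\dots,f_r\in F^*$ have all their zeros and poles in $S$, and let $\psi_1,\dots,\psi_r$ be characters. If $\prod_i\psi_i^{v_{\gamma_0}(f_i)}\ne1$ for some place $\gamma_0$, then
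$$
\Big|\sum_{\gamma\in U}\prod_i\psi_i(f_i(\gamma))\Big|\le(2g-2+\deg S)\sqrt q.
$$
\end{itemize}
\end{proposition}

Part (i) comes from the Hasse-Weil bound \cite[Theorem 5.2.3]{St}. For (ii), see \cite{P} or \cite[Chapter 9]{R}. It is usually stated for one character, of order $d$, and one function which is not a $d$-th power over $\overline{\mathbb F}_q$. To pass to that form, write $\psi_i=\omega^{e_i}$ with $\omega$ of order $q-1$ and put $f=\prod_i f_i^{e_i}$. The hypothesis then says that $q-1$ does not divide $v_{\gamma_0}(f)$.

\section{A family of function fields over $\fq$}

Let $\cX$ be the nodal cubic $XY=X^3-1$, which is affinely equivalent to the one in \cite{nodal}. Its points in $AG(2,q)$ are $P_u=(u,(u^3-1)/u)$ with $u\in\fq^*$. The line of slope $\lambda$ through a point $P=(a,b)$ contains $P_u$ exactly when $u$ is a root of
$$
\Phi(V)=V^3-1-bV-\lambda V(V-a).
$$
The roots of $\Phi$ have product $1$. Hence three distinct points of $\cX$ are collinear if and only if their abscissas have product $1$.

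\begin{lemma}\label{field}
Let $P=(a,b)\in AG(2,q)$. Put $k=1$ if $a\ne0$ and $k=2$ if $a=0$. There are a function field $F=\fq(x,y)$ of genus at most $1$ and a set $S$ of places with $\deg S\le6$ such that, for $w=(a-x)(a-y)$, the following hold.
\begin{itemize}
\item[\rm(i)] All zeros and poles of $x,y,w$ are in $S$, and $x-y$ has at most four zeros.
\item[\rm(ii)] For each rational place $\gamma\notin S$, the points $P,P_{x(\gamma)},P_{y(\gamma)}$ are collinear.
\item[\rm(iii)] At some place, $(x,y,w)$ has valuations $(1,-k,-1)$.
\item[\rm(iv)] If $P\notin\cX$, then at some place $(x,y,w)$ has valuations $(-k,k-1,1-k)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x$ be transcendental over $\fq$. If $P\in\cX$, then $a\neq0$, and we take
\begin{equation}\label{oncubic}
F=\fq(x),\qquad y=\frac1{ax},\qquad w=\frac{(a-x)(a^2x-1)}{ax},
\end{equation}
with $S$ consisting of the places $x=0,\infty,a,a^{-2}$. Then (i) and (ii) are clear, and (iii) holds at $x=0$.

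Let $P\notin\cX$, so that $D=a^3-1-ab\ne0$. Put
$$
\lambda=\frac{x^3-1-bx}{x(x-a)}.
$$
Then $x$ is a root of $\Phi$. Let $y,z$ be the other roots, so that
\begin{equation}\label{vieta}
x+y+z=\lambda,\qquad xyz=1,\qquad (a-x)(a-y)(a-z)=D.
\end{equation}
Thus $F=\fq(x,y)$ is the splitting field of $\Phi$ over $\fq(\lambda)$.

Let $v$ be the valuation of the Laurent series field $\fq((x))$, so that $v(\lambda)=-k$. The elements $y,z$ are the roots of $V^2-(\lambda-x)V+1/x$. Its discriminant is $(\lambda-x)^2$ times a power series with constant term $1$, and so is a square in $\fq((x))$. We may therefore assume that $F\subset\fq((x))$. In particular the full constant field of $F$ is $\fq$, and $v$ defines a place of $F$. Since $v(yz)=-1$ is odd, $v(y)\ne v(z)$, and the smaller of the two equals $v(y+z)=-k$. Name the roots so that
$$
v(y)=-k,\qquad v(z)=k-1.
$$
Then $v(a-x)=k-1$ and $v(a-y)=-k$, which proves (iii).

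As $D\neq 0$, the numerator and denominator of $\lambda$ are coprime. So $[\fq(x):\fq(\lambda)]=3$ and $\Phi$ is irreducible over $\fq(\lambda)$. It is separable because $y\ne z$. Its Galois group is transitive on the three roots, and hence contains the cycle $\sigma:x\mapsto y\mapsto z\mapsto x$. By \eqref{vieta} we have $\sigma(w)=D/(a-x)$, so the valuation $v\circ\sigma$ gives (iv).

Using $\sigma$ again, $[F:\fq(y)]=[F:\fq(x)]\le2$. Hence the genus is at most $1$ by Proposition \ref{riemann}, and the non-zero function $x-y$ has degree at most $4$. Let $S$ be the set of poles of $\lambda$, so that $\deg S\le[F:\fq(\lambda)]\le6$. Since $x,y,z$ are integral over $\fq[\lambda]$, they have no poles outside $S$. By \eqref{vieta}, the functions $x,y,w$ then have no zeros outside $S$. This proves (i). Finally, the three points in (ii) lie on the line of slope $\lambda(\gamma)$ through $P$.
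\end{proof}

\section{Bicovering arcs in the nodal cubic}

A subset $M$ of an abelian group, written additively, is {\em maximal $3$-independent} \cite{V} if $-(M+M)$ is exactly the complement of $M$.

Let $n$ be a divisor of $q-1$ not divisible by $3$, and let $K$ be the subgroup of index $n$ in $\fq^*$. Fix a maximal $3$-independent subset $M$ of $\fq^*/K\cong\Z_n$, and let $A\subset\fq^*$ be the union of the cosets in $M$. No three elements of $A$ have product $1$, so $\cA=\{P_u\mid u\in A\}$ is an arc. Expand the indicator function of $A$ in characters, and define $\delta$ and $\Lambda$ by
$$
\mathbf 1_A=\sum_{\psi^n=1}c_\psi\psi,\qquad \delta=c_1=\frac{\#M}{n},\qquad \Lambda=\sum_{\psi^n=1}|c_\psi|.
$$

Now fix a point $P=(a,b)\notin\cA$. Take $F,S,x,y,w$ as constructed in Lemma \ref{field}, and let $U$ be the set of rational places outside $S$. By Proposition \ref{weil}(i),
$$
\#U\ge q-2\sqrt q-5.
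$$
For $e=0,1$ put
$$
T_e=\sum_{\gamma\in U}\mathbf 1_A(x(\gamma))\,\mathbf 1_A(y(\gamma))\,\chi^e(w(\gamma)).
$$

\begin{proposition}\label{count}
With this notation, the following hold.
\begin{itemize}
\item[\rm(i)] If $T_0-|T_1|>8$, then $\cA$ bicovers $P$.
\item[\rm(ii)] If $P\in\cX$, then $T_0\ge(q-1)/n$.
\item[\rm(iii)] If $P\notin\cX$, then $T_0\ge\delta^2\,\#U-6\Lambda^2\sqrt q$.
\item[\rm(iv)] If $n$ is odd, then $|T_1|\le6\Lambda^2\sqrt q$.
\end{itemize}
\end{proposition}
\begin{proof}
For each sign $\epsilon$, there are $(T_0+\epsilon T_1)/2$ places $\gamma\in U$ with $x(\gamma),y(\gamma)\in A$ and $\chi(w(\gamma))=\epsilon$. If this number exceeds $4$, one of them has $x(\gamma)\ne y(\gamma)$. Then $P$ is external to $P_{x(\gamma)}P_{y(\gamma)}$ if $\epsilon=1$, and internal if $\epsilon=-1$. This proves (i).

If $P\in\cX$, then $a\notin A$. By the maximality of $M$, there is a coset of $K$ in $A$ all of whose elements $u$ satisfy $1/(au)\in A$. None of them is $a$ or $a^{-2}$, because $a\notin A$. Now (ii) follows from \eqref{oncubic}.

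For the other two claims, write
$$
T_e=\sum_{\psi_1,\psi_2}c_{\psi_1}c_{\psi_2}\sum_{\gamma\in U}\psi_1(x(\gamma))\,\psi_2(y(\gamma))\,\chi^e(w(\gamma)).
$$
Call $(\psi_1,\psi_2)$ {\em exceptional} if the inner sum exceeds $6\sqrt q$ in absolute value. The other pairs contribute at most $6\Lambda^2\sqrt q$ in absolute value. By Proposition \ref{weil}(ii) and the two places of Lemma \ref{field}, an exceptional pair satisfies
\begin{align}
\psi_1\psi_2^{-k}&=\chi^e,\label{first}\\
\psi_1^{-k}\psi_2^{k-1}&=\chi^{e(k-1)}\qquad\text{if }P\notin\cX.\label{second}
\end{align}
For $e=0$ and $P\notin\cX$, these give $\psi_1=\psi_2^k$ and $\psi_2^{k^2-k+1}=1$. The exponent is $1$ or $3$, and $3\nmid n$, so $\psi_1=\psi_2=1$. This pair contributes $\delta^2\,\#U$, which proves (iii). For $e=1$ and $n$ odd, the left side of \eqref{first} has odd order while the right side has order $2$. So no pair is exceptional, which proves (iv).
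\end{proof}

\section{Conclusions}

It remains to choose $M$.

\begin{proof}[Proof of Theorem \ref{strong}]
Take $n=m$ and identify $\fq^*/K$ with $\Z_{m_1}\times\Z_{m_2}$. Note that $m_1,m_2\ge5$ and that one of them is at least $7$. Following Sz\H onyi \cite{Sz}, let $M$ consist of the pairs with at least one coordinate equal to $1$ and no coordinate equal to $-2$. Then $\#M=m_1+m_2-3$.

Among any three elements of $M$, two have a $1$ in the same position, and the third does not have $-2$ there. So their sum is not zero. On the other hand, every pair outside $M$ lies in $-(M+M)$. Indeed,
\begin{align*}
(i,j)+(1,-1-j)+(-1-i,1)&=0\qquad\text{for }i,j\ne1,\\
(1,-2)+(0,1)+(-1,1)&=0,
\end{align*}
and $(-2,1)$ is handled symmetrically. Thus $M$ is maximal $3$-independent.

The indicator function of $M$ is the sum of those of $\{1\}\times\Z_{m_2}$ and $\Z_{m_1}\times\{1\}$, minus those of the points $(1,1)$, $(1,-2)$, $(-2,1)$. Each of these five sets is a coset of a subgroup, and the expansion of a coset of index $d$ consists of $d$ coefficients of modulus $1/d$. Hence $\Lambda\le5$. Also $\delta^2\ge2/m$, since
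$$
(m_1+m_2-3)^2-2m_1m_2=(m_1-3)^2+(m_2-3)^2-9>0.
$$
Apply Proposition \ref{count} to $P\notin\cA$, using $\sqrt q\ge151m$ and $m\ge35$. If $P\notin\cX$, then
$$
T_0-|T_1|\ge\frac2m(q-2\sqrt q-5)-300\sqrt q\ge2\sqrt q-\frac{4\sqrt q+10}{35}>8.
$$
If $P\in\cX$, then
$$
T_0-|T_1|\ge\frac{q-1}m-150\sqrt q\ge\sqrt q-1>8.
$$
So $\cA$ is bicovering, and it has $\#M\cdot(q-1)/m$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $m_1,m_2>1$]
As $m\ge35$, we have $\sqrt q\ge12.25\,m^2>151m$. Theorem \ref{strong} gives (i), and Proposition \ref{caps} gives (ii).
\end{proof}

\subsection{The trivial factorization}\label{trivial}

We complete the proof of Theorem \ref{main} when $m_1=1$ or $m_2=1$. Here $m\ge5$ and $\sqrt q\ge12.25\,m^2>306$. The bound in (i) exceeds $q-1$, so any bicovering arc in $\cX$ proves (i), and (ii) again follows from Proposition \ref{caps}.

Let $n$ be whichever of $m$ and $2m$ is congruent to $2$ modulo $3$, and write $n=3s-1$. Then $n$ divides $q-1$. We have $s\ge2$, and $s\ge5$ when $n=2m$. Hence
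\begin{equation}\label{numbers}
n^2\le(s-1)m^2,\qquad 6sn=2n(n+1)\le9m^2.
\end{equation}
Take the classical sum-free set $M=\{s,\dots,2s-1\}\subset\Z_n$. It satisfies $M=-M$, and $M+M=\{2s,\dots,4s-2\}$ is its complement. So it is maximal $3$-independent. We have $\delta=s/n$, and $\Lambda^2\le n\sum|c_\psi|^2=s$ by Cauchy-Schwarz and Parseval. For $n$ even we also have $|c_\chi|=\frac1n|\sum_{i\in M}(-1)^i|\le1/n$. We check that $T_0-|T_1|>8$ for every $P\notin\cA$.

Suppose that $P\notin\cX$. We claim that $|T_1|\le6s\sqrt q+\delta\,\#U/n$. For $n$ odd this follows from Proposition \ref{count}(iv). For $n$ even, $(\chi^{k-1},\chi)$ solves \eqref{first} and \eqref{second} with $e=1$. It is the only solution, since the quotient of two solutions solves the system with $e=0$. Its coefficient has modulus at most $\delta/n$, and the claim follows. By Proposition \ref{count}(iii) and \eqref{numbers},
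$$
T_0-|T_1|\ge\frac{s(s-1)}{n^2}\,\#U-12s\sqrt q\ge s\Big(\frac{\#U}{m^2}-12\sqrt q\Big)\ge s\Big(\frac{\sqrt q}4-\frac{2\sqrt q+5}{25}\Big)>8.
$$

Suppose that $P\in\cX$ and $a^3\ne1$. By \eqref{oncubic}, the valuations of $(x,y,w)$ at the place $x=a$ are $(0,0,1)$. So no pair is exceptional for $e=1$, and by Proposition \ref{count}(ii) and \eqref{numbers},
$$
T_0-|T_1|\ge\frac{q-1}n-6s\sqrt q\ge\frac{q-1-9m^2\sqrt q}{2m}>8.
$$

Finally, suppose that $P\in\cX$ and $a^3=1$. Then $a\in K$, because $3\nmid n$. As $M=-M$, it follows that $1/(au)\in A$ for every $u\in A$, so $T_0=\#A=s(q-1)/n$. For $n$ odd, Proposition \ref{count}(iv) gives the previous display again. For $n$ even, we use $w=-a(x-a)^2/x$ to get
$$
|T_1|=\Big|\sum_{u\in A}\chi(u)\Big|=|c_\chi|(q-1)\le\frac{q-1}n,
$$
and so $T_0-|T_1|\ge(q-1)/n>8$. Theorem \ref{main} is now proved in all cases.

\subsection{Comparison with earlier bounds}

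Since $m_1+m_2\ge2\sqrt m$, the bound in Theorem \ref{main}(i) is never of order less than $q^{7/8}$. Theorem \ref{strong} reaches the order $q^{3/4}$. For example, let $q=p^4$, where $p>97$ is one of the infinitely many primes congruent to $97$ modulo $576$. Then $m_1=(p-1)/96$ and $m_2=(p+1)/2$ are coprime divisors of $q-1$, both congruent to $1$ modulo $6$, and $m_1m_2<\sqrt q/192$. We obtain bicovering arcs of size $(98+o(1))q^{3/4}$. By Proposition \ref{caps}, these give explicit complete caps of size $(98+o(1))q^{\frac N2-\frac14}$ in $AG(N,q)$ for every positive multiple $N$ of $4$, where the exponent obtained in \cite{nodal} is $\frac N2-\frac18$.

\end{document}
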